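\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\tr}{\operatorname{tr}}

\title{Rigidity of affine Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the automorphism groups of the affine Artin groups of types $\tilde B_n$, $\tilde D_n$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$, $\tilde F_4$ and $\tilde G_2$. They are generated by the inner automorphisms, the graph automorphisms and the inversion of the generators. Together with a theorem of Charney--Crisp, this settles the affine part of a problem of Paris--Soroko. We also show that the groups of types $\tilde D_n$ ($n\geq 5$), $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$ are co-Hopfian. No embedding into a mapping class group is used.
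\end{abstract}

\section{Introduction}

The \emph{Artin group} $A=A[\Gamma]$ of a Coxeter graph $\Gamma$ has a generator $\sigma_i$ for each vertex, and relations $\sigma_i\sigma_j\sigma_i\cdots=\sigma_j\sigma_i\sigma_j\cdots$ with $m_{ij}$ letters on each side. Adding the relations $\sigma_i^2=1$ gives the Coxeter group $W$. One calls $A$ \emph{spherical} if $W$ is finite, and \emph{affine} if $W$ is a Euclidean reflection group. Every Artin group has inner automorphisms, automorphisms induced by the symmetries of $\Gamma$, and the \emph{inversion} $\iota:\sigma_i\mapsto\sigma_i^{-1}$. Dyer--Grossman \cite{DG} proved that these generate the automorphism group of a braid group. Automorphism groups were later computed by Charney--Crisp \cite{CC} in types $B_n$, $\tilde A_n$ and $\tilde C_n$, by Soroko \cite{Sor}, Castel--Paris \cite{CP} and Paris--Soroko \cite{PS2} in type $D_n$, and by Vaskou \cite{Vas} in large type without infinite labels.

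This paper concerns the irreducible affine Artin groups. The groups of types $\tilde A_n$ and $\tilde C_n$ have finite index in mapping class groups of punctured spheres, so the rigidity of the curve complex applies to them. Paris--Soroko point out that such methods are unavailable in the other affine types, and ask for their automorphisms and endomorphisms \cite[Problems 7.2 and 7.3]{PS1}. The isomorphism problem for these groups has recently been studied through finite quotients \cite{HNRSV}, but as far as we know $\Aut(A)$ has not been computed in any of the remaining affine types.

Our first result says that in all these types the obvious automorphisms are the only ones.

\begin{theorem}\label{thm1}
Let $\Gamma$ be $\tilde B_n$ $(n\geq3)$, $\tilde D_n$ $(n\geq 4)$, $\tilde E_6$, $\tilde E_7$, $\tilde E_8$, $\tilde F_4$ or $\tilde G_2$, and let $A=A[\Gamma]$. Then
$$\Aut(A)=A\rtimes(\Aut(\Gamma)\times\langle\iota\rangle)\qquad\text{and}\qquad \Out(A)\cong\Aut(\Gamma)\times\Z/2 .$$
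\end{theorem}

Here $\Aut(\Gamma)$ is trivial for $\tilde E_8,\tilde F_4,\tilde G_2$, and has order $2$ for $\tilde B_n,\tilde E_7$. It is $\mathfrak S_3$ for $\tilde E_6$, it is $\mathfrak S_4$ for $\tilde D_4$, and it is dihedral of order $8$ for $\tilde D_n$ with $n\geq5$.

Our second result removes the assumption of surjectivity in the simply laced types on this list other than $\tilde D_4$.

\begin{theorem}\label{thm2}
Let $\Gamma$ be $\tilde D_n$ $(n\geq5)$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. Then every injective endomorphism of $A[\Gamma]$ is an automorphism.
\end{theorem}

The group $A[\tilde A_1]$ is free of rank two. For all other affine graphs, Theorem \ref{thm1} and \cite{CC} give a complete answer.

\begin{corollary}
Let $\Gamma$ be a connected affine Coxeter graph with at least three vertices. Then $\Out(A[\Gamma])\cong\Aut(\Gamma)\times\Z/2$, except that $\Out(A[\tilde C_n])\cong\mathfrak S_3\times\Z/2$.
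\end{corollary}

Theorem \ref{thm1} also has the following direct consequence.

\begin{corollary}
For $\Gamma$ as in Theorem \ref{thm1}, the kernel of $A\to W$ is characteristic, and every automorphism of $A$ permutes the parabolic subgroups.
\end{corollary}

The plan of the proof comes from Disarlo's work on arc complexes \cite{Dis}. She recognizes the type of an arc from the prime factors of its link with respect to joins, and then, following Ivanov, spreads information from one triangulation to all others by flips. We replace arcs by the connected subgraphs of $\Gamma$, or \emph{tubes}. When $\Gamma$ is a path, their complex is the arc complex of a polygon. Each maximal system of tubes gives a free abelian subgroup of $A$, and we study the image of this subgroup in the Burau representation. The fact that certain links are prime forces the image of a generator to act as a reflection, up to a scalar. Flips then produce the conjugating element.

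We rely on the dual presentation of affine Artin groups, due to McCammond--Sulway \cite{MS} after Bessis \cite{Bes} in spherical type, and on the contractibility theorem of Paolini--Salvetti \cite{PaSa}. We map the dual complex to a Euclidean building. Locally this map is the embedding of noncrossing partitions in a spherical building used by Brady--McCammond \cite{BrM}; relations between the Burau representation and dual Garside structures appear in Calvez--Ito \cite{CI}. Our maximum principle is a form of the extension property of top-dimensional cycles in Bestvina--Kleiner--Sageev \cite{BKS}. The use of centers of parabolic subgroups as substitutes for Dehn twists follows \cite{CGGW}. The main difficulty is that an abelian subgroup may contain a power of a Coxeter element, and the building does not detect such elements. Lemma \ref{lem:degenerate} deals with this.

Section \ref{sec2} introduces the dual complex, its flats and the complex of tubes. Section \ref{sec3} contains the invariance lemmas and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}.

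\section{Combinatorics of affine Artin groups}\label{sec2}

\subsection{Algebraic set-up}

From now on $\Gamma$ is one of the graphs in Theorem \ref{thm1}. It is a tree with vertex set $S=\{1,\dots,N\}$, where $N=n+1\geq3$. We write $S=S_+\sqcup S_-$ so that every edge joins $S_+$ to $S_-$, and we number $S_+$ first. At most one edge has a label different from $3$. The components of $\Gamma$ left after deleting that edge are the \emph{classes}. Generators in the same class are conjugate. Every class contains a leaf of $\Gamma$, and a class with a single vertex occurs only in $\tilde B_n$ and $\tilde G_2$.

Let $V=\R^N$ have basis $\alpha_1,\dots,\alpha_N$. Put $a_{ij}=2\cos(\pi/m_{ij})$ for $i\neq j$, and $a_{ii}=0$. Define a bilinear form $\chi$ by
$$\chi(\alpha_i,\alpha_i)=1,\qquad \chi(\alpha_i,\alpha_j)=-a_{ij},\quad \chi(\alpha_j,\alpha_i)=0\quad(i<j),$$
and set $(x,y)=\chi(x,y)+\chi(y,x)$. The group $W$ acts faithfully on $V$. Its reflections are $s_\beta(v)=v-(\beta,v)\beta$, where $\beta$ is a \emph{root}, that is, a $W$-translate of some $\alpha_i$. We write $s_i=s_{\alpha_i}$, we denote by $\pi:A\to W$ the projection, and we put
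$$\delta=\sigma_1\cdots\sigma_N,\qquad c=\pi(\delta).$$

We recall some standard facts (see \cite{Hum}). The radical of $(\cdot,\cdot)$ is spanned by a $W$-fixed vector $\partial$. The group $W$ has trivial center, and acts on $\R^n$ as a cocompact Euclidean reflection group. The linear parts $\bar w$ of its elements form an irreducible finite Weyl group $W_0$. The translations are the elements that act on $V$ as $1+\partial\otimes f$, with $f\in V^*$ and $f(\partial)=0$. An element $w$ of infinite order has a power $w^k$, $k>0$, which is a nontrivial translation, say by $k\tau(w)$. Thus $w$ is not semisimple on $V$, and $\tau(uwu^{-1})=\bar u\tau(w)$. The element $c$ has infinite order, and its centralizer in $W$ is $\langle c\rangle$ by \cite{HW}.

\subsection{The dual complex and the Burau representation}

Let $|u|$ be the length of $u\in W$ with respect to the set of all reflections. Write $u\leq v$ if $|u|+|u^{-1}v|=|v|$. We have $|c|=N$, and $[1,c]$ denotes the set of elements below $c$.

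\begin{theorem}\label{known}
The following holds:
\begin{enumerate}
\item \emph{(Igusa--Schiffler \cite{IS})} Any two factorizations of $c$ into $N$ reflections are related by Hurwitz moves $(s,s')\mapsto(ss's,s)$ on consecutive factors, and their inverses.
\item \emph{(McCammond--Sulway \cite{MS})} The group $A$ has a presentation with generators $\hat u$ for $u\in[1,c]$, and relations $\hat u\hat v=\widehat{uv}$ for $u\leq uv\leq c$. Here $\hat s_i=\sigma_i$. The center of $A$ is trivial.
\item \emph{(Paolini--Salvetti \cite{PaSa})} Let $E$ be the simplicial complex with vertex set $A$ and simplices $\{g,g\hat u_1,\dots,g\hat u_d\}$, where $1<u_1<\dots<u_d\leq c$. This complex, which is the universal cover of the interval complex of $[1,c]$, is contractible.
\end{enumerate}
\end{theorem}

We have $\dim E=N$, $\pi(\hat u)=u$ and $\hat c=\delta$. The homomorphism $\deg:A\to\Z$ with $\deg\sigma_i=1$ satisfies $\deg\hat u=|u|$. The relations give $\delta\hat u\delta^{-1}=\widehat{cuc^{-1}}$. An element $\hat s_\beta$ with $s_\beta\in[1,c]$ is an \emph{atom}. By (1), the reflections in any factorization of $c$ of length $N$ generate $W$.

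Let $K=\R((q))$ and $\cO=\R[[q]]$. For $x,y,v\in K^N=V\otimes K$ and a root $\beta$, put
$$\langle x,y\rangle=\chi(x,y)+q\chi(y,x),\qquad R_\beta(v)=v-\langle\beta,v\rangle\beta .$$
The map $R_\beta$ fixes a hyperplane and multiplies $\beta$ by $-q$. A sequence of roots $\beta_1,\dots,\beta_k$ is \emph{exceptional} if $\chi(\beta_j,\beta_i)=0$ for $i<j$. Such roots are linearly independent, and $\chi$ is nondegenerate on their span.

\begin{lemma}\label{lem:burau}
There is a representation $\rho:A\to \mathrm{GL}_N(K)$ with $\rho(\hat s_\beta)=R_\beta$ for every atom. Its entries lie in $\Z[a_{ij}][q^{\pm1}]$, and it specializes to $\pi$ at $q=1$. Moreover:
\begin{enumerate}
\item $s_{\beta_1}\cdots s_{\beta_N}=c$ if and only if $\beta_1,\dots,\beta_N$ is exceptional;
\item $\rho(\delta)=qc$;
\item $\rho(\hat u)$ is polynomial in $q$, and the image of its value at $q=0$ determines $u$.
\end{enumerate}
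\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_k$ be exceptional, with span $Y$. Then $R_{\beta_1}\cdots R_{\beta_k}v=v-\sum t_i\beta_i$, where
$t_i=\langle\beta_i,v\rangle-\sum_{j>i}t_j\chi(\beta_i,\beta_j)$. So $y=\sum t_i\beta_i$ is the unique vector of $Y\otimes K$ with $\chi(x,y)=\langle x,v\rangle$ for all $x\in Y$. The product therefore depends only on $Y$; call it $R_Y$. At $q=0$ it is a projection onto $\{v:\chi(Y,v)=0\}$, and this subspace determines $Y$. The matrix $R_V$ has degree at most one in $q$, vanishes at $q=0$ and equals $c$ at $q=1$. Hence $R_V=qc$, which also gives the ``if'' part of (1).

If $\chi(\beta',\beta)=0$ then $\chi(\beta,s_\beta\beta')=\chi(s_{\beta'}\beta,\beta')=0$. So Hurwitz moves preserve exceptional sequences, and Theorem \ref{known} gives the rest of (1).

Let $u\in[1,c]$, and fix a shortest factorization of $u^{-1}c$, with roots $\gamma_j$. By (1), the roots of every shortest factorization of $u$ are exceptional and span
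$$Y(u)=\{y:\chi(\gamma_j,y)=0\text{ for all }j\}.$$
Thus $\hat u\mapsto R_{Y(u)}$ respects the relations in Theorem \ref{known}. Since $R_{Y(u)}$ equals $u$ at $q=1$, the subspace $Y(u)$ determines $u$. The claims on entries and specialization are checked on the $\sigma_i^{\pm1}$.
\end{proof}

This is the \emph{Burau representation}. As for braid groups \cite{Squ}, at $q=e^{\sqrt{-1}\,\theta}$ each $R_\beta$ preserves the Hermitian form $h_\theta(x,y)=q^{-1/2}\langle\bar x,y\rangle$. After multiplying the $\alpha_j$ with $j\in S_-$ by $q^{1/2}$, the matrix of this form is
\begin{equation}\label{eq:herm}
2\cos(\theta/2)\,I-(a_{ij}).
\end{equation}
The largest eigenvalue of $(a_{ij})$ is $2$, and it is simple. So $h_\theta$ has signature $(N-1,1)$ for small $\theta\neq0$.

Let $\cB$ be the extended Bruhat--Tits building of $\mathrm{GL}_N(K)$, that is, the space of ultrametric norms on $K^N$ (see \cite{Par}). It is a complete CAT(0) space of dimension $N$. It has a triangulation whose vertices are the $\cO$-lattices and whose simplices are the chains $L\supsetneq L_1\supsetneq\dots\supsetneq L_d\supseteq qL$. Each basis $e_1,\dots,e_N$ gives an \emph{apartment}. This is a convex subcomplex isometric to $\R^N$, with vertices $\bigoplus q^{x_i}\cO e_i$ for $x\in\Z^N$. Its hyperplanes $x_i-x_j=k$, with $k\in\Z$, are subcomplexes.

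Put $L_0=\cO^N$ and $\Lambda(g)=\rho(g)L_0$. Let $G=A\times\Z$ act on $E$ by $(a,k)g=ag\delta^k$, and extend $\rho$ to $G$ by $\rho(a,k)=q^k\rho(a)$.

\begin{lemma}\label{lem:map}
The following holds:
\begin{enumerate}
\item $\Lambda:E\to\cB$ is simplicial, $G$-equivariant and injective on the closed star of each vertex.
\item The stabilizer in $G$ of a vertex $g$ is generated by $(g\delta g^{-1},-1)$. The stabilizer of a simplex fixes it pointwise, and is trivial if the simplex has dimension $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:burau} we have $\Lambda(g\hat u)\subseteq\Lambda(g)$ and $\Lambda(g\delta)=q\Lambda(g)$. So $\Lambda$ is simplicial and equivariant. By the same lemma it is injective on each set $\{g\hat u:u\in[1,c]\}$. The neighbors of $g$ of larger degree have the form $g\hat u$, and those of smaller degree have the form $g\delta^{-1}\hat u$. Finally $\Lambda(g)$ determines $\deg g$, which is the valuation of $\det\rho(g)$.

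(2) The first claim is clear. An element of $G$ shifts all degrees by a constant, and the vertices of a simplex have distinct degrees. This gives the second claim. If an $N$-simplex had a nontrivial stabilizer, some $c^k\neq1$ would commute with all terms of a maximal chain in $[1,c]$. These terms generate $W$, whose center is trivial.
\end{proof}

\subsection{Tori and their flats}

All homology has coefficients in $\Z/2$. The \emph{slopes} of a matrix over $K$ are the valuations of its eigenvalues.

\begin{definition}
A \emph{torus} is a subgroup of $A$ isomorphic to $\Z^n$. An element of $A$ is \emph{cuspidal} if it is conjugate to $\delta^k$ for some $k\neq0$. A torus is \emph{regular} if it contains no cuspidal element.
\end{definition}

If $a$ is cuspidal, then $\rho(a)$ is conjugate to $q^kc^k$, so it has a single slope and is not semisimple. For a subgroup $H\leq G$, let $\Sigma(H)\subseteq E$ be the subcomplex of points with nontrivial stabilizer in $H$. A torus $\T$ is regular exactly when $\Sigma(\T\times\Z)$ is empty.

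\begin{lemma}[Maximum principle]\label{lem:max}
Let $Z$ be a union of $N$-simplices of $E$, and let $z\in Z$. Suppose that only finitely many of these simplices contain $z$, and that each $(N-1)$-simplex containing $z$ lies in an even number of them. Let $\Omega\subseteq\cB$ be nonempty, closed and convex. If the function $d(\Lambda(\cdot),\Omega)$ on $Z$ is maximal at $z$, then $\Lambda(Z)\subseteq\Omega$.
\end{lemma}

\begin{proof}
Put $y=\Lambda(z)$, and suppose that $r=d(y,\Omega)>0$. Let $C$ be the closed $r$-neighborhood of $\Omega$. The distance to $\Omega$ is convex, so the geodesic contraction to a point of $\Omega$ preserves both $C$ and $C\setminus\{y\}$. Hence $H_N(C,C\setminus\{y\})=0$.

By Lemma \ref{lem:map}, the $N$-simplices of $Z$ through $z$ have distinct images. The sum of these images is a chain in $C$ whose boundary misses $y$. Its class in $H_N(\cB,\cB\setminus\{y\})$ is nonzero because $\dim\cB=N$. This is a contradiction.
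\end{proof}

\begin{proposition}\label{prop:tori}
Let $\T$ be a torus, and put $H=\T\times\Z$ and $\Sigma=\Sigma(H)$.
\begin{enumerate}
\item If $\T$ is regular, then $\rho(\T)$ is diagonal in some basis of $K^N$, and the valuations of the diagonal entries embed $H$ in $\Z^N$. There is an $H$-invariant subcomplex $E(\T)$ that $\Lambda$ maps isomorphically onto the apartment of this basis.
\item If $\T$ is not regular, then $H_N(E/H,\Sigma/H)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $(E/H,\Sigma/H)$ carries a nonzero relative $N$-cycle. This holds when $\T$ is regular, since $E/H$ is then a $K(\Z^N,1)$. Let $Z\subseteq E$ be the preimage of its support. Then $H$ acts cocompactly on $Z$, and Lemma \ref{lem:max} applies at every point of $Z\setminus\Sigma$.

We first show that $Z\cap\Sigma=\varnothing$. Suppose not. As $H$ is abelian, the vertices of $Z\cap\Sigma$ have finitely many different stabilizers in $H$. In each stabilizer choose an element whose matrix $1+\nu$ is $\rho(A)$-conjugate to a nontrivial translation $c^k$. For small $\theta\neq0$, each of these matrices specializes to a transvection preserving $h_\theta$. So $\nu$ specializes to a multiple of $e\otimes h_\theta(e,\cdot)$, with $e$ isotropic. Commuting transvections of this form have orthogonal vectors $e$, and in signature $(N-1,1)$ orthogonal isotropic vectors are proportional. Hence the matrices $\nu$ are proportional for infinitely many values of $q$, and therefore over $K$.

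One of them, say $\nu_0=\rho(h_0)-1$, is an $\cO$-multiple of each of the others. The fixed set $\Omega$ of $\rho(h_0)$ in $\cB$ is closed, convex and $H$-invariant. It contains $\Lambda(Z\cap\Sigma)$, because a lattice stable under $\nu$ is stable under $\nu_0$. The function $d(\Lambda(\cdot),\Omega)$ has a maximum on $Z$, so $\Lambda(Z)\subseteq\Omega$ by Lemma \ref{lem:max}. Take an $N$-simplex of $Z$ with a vertex fixed by $h_0$. Since $\Lambda$ is injective on stars, $h_0$ fixes this simplex. This contradicts Lemma \ref{lem:map}.

Next we show that $\rho(H)$ is diagonalizable. Since $K$ is complete, Galois conjugate eigenvalues have the same valuation. So $K^N=\bigoplus V_w$, where $w$ runs over finitely many homomorphisms $H\to\mathbb Q$, and $\rho(h)$ has the single slope $w(h)$ on the invariant subspace $V_w\neq0$. Over a finite extension of $K$, the operators $q^{-w(h)}\rho(h)$ on $V_w$ form a finitely generated abelian group of matrices with integral eigenvalues. Such a group is bounded. Taking the supremum of the translates of a norm, we get a norm $\|\cdot\|_w$ on $V_w$ which every $\rho(h)$ multiplies by a constant. The norms $\max_w t_w\|\cdot\|_w$, with $t_w>0$, form an $H$-invariant flat $\Pi\subseteq\cB$, whose dimension is the number of summands. By Lemma \ref{lem:max} we have $\Lambda(Z)\subseteq\Pi$. So the $V_w$ are $N$ lines, and $\Pi$ is their apartment. In particular $\T$ has no cuspidal element, which proves (2).

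It remains to finish (1). Each $(N-1)$-simplex of $Z$ lies in at least two $N$-simplices of $Z$, and each $(N-1)$-simplex of $\Pi$ lies in exactly two $N$-simplices of $\Pi$. It follows that $\Lambda$ maps the star of each vertex of $Z$ isomorphically onto a star of $\Pi$. So $Z\to\Pi$ is a covering, and any component $Z_0$ maps isomorphically onto $\Pi$. Its stabilizer $H_0$ acts freely and cocompactly on it, hence has rank $N$. For $h\in H$, both $Z_0/H_0$ and $hZ_0/H_0$ are nonzero $N$-cycles of $E/H_0$. There is only one such cycle, so $hZ_0=Z_0$. Put $E(\T)=Z_0$. Since $H$ acts freely on $Z_0$, it acts faithfully by translations on $\Pi$.
\end{proof}

Thus a torus $\T$ is regular if and only if $\rho(\T)$ consists of semisimple matrices. In that case $\rho(a)$ has at least two slopes for every $a\neq1$ in $\T$. Also the $N$ diagonal characters of $\T$ are distinct, and so are their valuations.

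\begin{lemma}[Gluing]\label{lem:glue}
Let $\T_1,\T_2$ be regular tori, and let $\B\leq\T_1\cap\T_2$ have rank $n-1$. Suppose that two diagonal characters of $\T_1$ agree on $\B$. If vertices $g_1\in E(\T_1)$ and $g_2\in E(\T_2)$ satisfy $\Lambda(g_1)=\Lambda(g_2)$, then $g_1=g_2$.
\end{lemma}

\begin{proof}
The group $H=\B\times\Z$ acts freely on $E$. The convex hull $\Omega$ of $H\Lambda(g_1)$ is a hyperplane $x_i-x_j=k$ in the first apartment. It is a subcomplex, and it also lies in the second apartment. Let $Z_1\subseteq E(\T_1)$ and $Z_2\subseteq E(\T_2)$ be its preimages. The inclusions of $Z_1/H$ and $Z_2/H$ in $E/H$ are homotopy equivalences. So the sum of these two $(N-1)$-cycles bounds a finite $N$-chain.

Suppose that this chain is nonzero. On the preimage of its support, $d(\Lambda(\cdot),\Omega)$ has a positive maximum, attained outside $Z_1\cup Z_2$. This contradicts Lemma \ref{lem:max}. Hence $Z_1=Z_2$, and $\Lambda$ is injective on this set.
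\end{proof}

To handle tori that are not regular we use equivariant homology \cite[Chapter VII]{Bro}. For any $H\leq G$, put $\cC(H)=H_N^H(\Sigma(H))$. The action of $H$ is free outside $\Sigma(H)$, and $E$ is contractible of dimension $N$. So there is an exact sequence, natural in $H$,
\begin{equation}\label{eq:exact}
0\to\cC(H)\to H_N(H)\to H_N(E/H,\Sigma(H)/H).
\end{equation}
Let $\xi$ be a commensurability class of infinite cyclic subgroups of $H$. Let $H_\xi$ be its stabilizer under conjugation, and let $E_\xi$ be the set of points fixed by some member of $\xi$. Since point stabilizers are cyclic, $\Sigma(H)$ is the disjoint union of the subcomplexes $E_\xi$. By Shapiro's lemma,
\begin{equation}\label{eq:sum}
\cC(H)=\bigoplus_{[\xi]}H_N^{H_\xi}(E_\xi),
\end{equation}
where $[\xi]$ runs over the $H$-conjugacy classes.

\subsection{The tube complex}

A \emph{tube} of a tree $\Gamma$ is a nonempty proper subset of vertices that spans a connected subgraph. Two tubes are \emph{compatible} if one contains the other, or if they are disjoint and no edge joins them. The \emph{tube complex} $\cN(\Gamma)$ has a simplex for each set of pairwise compatible tubes. We call its maximal simplices \emph{tubings}.

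This complex is dual to a simple polytope, the graph associahedron of Carr--Devadoss \cite{CD}. Every tubing has $N-1$ tubes. Each of them can be exchanged for exactly one other tube, in a \emph{flip}, and any two tubings are joined by flips.

Flips have the following description. Let $\cT$ be a tubing. Each member of $\cT\cup\{S\}$ has exactly one vertex lying in no smaller member, which we call its \emph{top}. Let $T\in\cT$ have top $i$. Let $R$ be the smallest member of $\cT\cup\{S\}$ properly containing $T$, and let $j$ be its top. Then $T$ is the component of $R\setminus\{j\}$ containing $i$, and its flip $T'$ is the component of $R\setminus\{i\}$ containing $j$. Every other tube of $\cT$ lies in $D=R\setminus\{i,j\}$, or contains $R$, or is disjoint from $R$ and not adjacent to it.

Every tube $T$ of our graph is of spherical type. Let $\delta_T$ be the product of the $\sigma_i$ with $i\in T$, in increasing order, and let $h_T$ be the Coxeter number. The \emph{twist} of $T$ is $z_T=\delta_T^{e_T}$, where $e_T=h_T/2$ if the longest element of $W_T$ acts as $-1$, and $e_T=h_T$ otherwise. It commutes with all $\sigma_i$, $i\in T$, by \cite{BS}. So compatible tubes have commuting twists. Note that $z_{\{i\}}=\sigma_i$.

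Let $V_T\subseteq K^N$ be the span of the $\alpha_i$ with $i\in T$, and let $V^T$ be the common kernel of the corresponding forms $\langle\alpha_i,\cdot\rangle$. Every principal minor of the matrix $(\langle\alpha_i,\alpha_j\rangle)$ is $1$ modulo $q$. Hence
\begin{equation}\label{eq:split}
L_0=(L_0\cap V_T)\oplus(L_0\cap V^T).
\end{equation}
The matrix $\rho(z_T)$ is the identity on $V^T$. By the computation in Lemma \ref{lem:burau}, $\rho(\delta_T)$ acts on $V_T$ as $q\pi(\delta_T)$, so $\rho(z_T)$ acts on $V_T$ as the scalar $\pm q^{e_T}$.

\begin{lemma}\label{lem:free}
The twists of a tubing $\cT$ form a basis of a torus $\T(\cT)$. Let $T'$ be the flip of $T\in\cT$, and let $\B$ be generated by the twists of $\cT\setminus\{T\}$. For all large $k$, the elements $z_T^k,z_{T'}^k$ freely generate a free group $F$, and $\langle\B,F\rangle=\B\times F$.
\end{lemma}

\begin{proof}
With the notation above, $V_R=V_D\oplus P$, where $P=V_R\cap V^D$ is a plane. The group $\B$ acts on $P$ by scalars. Let $\alpha_i',\alpha_j'$ be the projections of $\alpha_i,\alpha_j$ to $P$. Then $\rho(z_T)$ multiplies $\alpha_i'\in V_T$ by $\pm q^{e_T}$, and fixes the line $P\cap\ker\langle\alpha_i,\cdot\rangle$. The same holds for $T'$ and $j$.

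These four eigenlines are distinct if the matrix $(\langle\alpha_a,\alpha_b'\rangle)_{a,b\in\{i,j\}}$ has nonzero entries and nonzero determinant. Its determinant and diagonal entries are ratios of principal minors, so they are nonzero. At $q=1$ both other entries equal
$$-a_{ij}-\sum_{a,b\in D}a_{ia}(C_D^{-1})_{ab}\,a_{bj},\qquad C_D=((\alpha_a,\alpha_b))_{a,b\in D}.$$
As $D$ is of spherical type, $C_D^{-1}$ has nonnegative entries, and they are positive within each component of $D$. Since $R$ is connected, the displayed number is negative.

By ping-pong on the projective line, $z_T^k$ and $z_{T'}^k$ freely generate a free subgroup of $\mathrm{PGL}(P)$ for large $k$. The image of $\B$ in $\mathrm{PGL}(P)$ is trivial. This proves the second claim. Applied to each $T\in\cT$, it also shows that the twists of $\cT$ are independent.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

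In Subsection \ref{sec:links} we show that the link of a leaf is prime. In Subsection \ref{sec:inv} we deduce that automorphisms preserve the Burau representation, up to scalars and inversion. In Subsection \ref{sec:conj} we construct the conjugating element.

\subsection{Prime links}\label{sec:links}

If a pure complex is a join, then all its maximal simplices have the same number of vertices in each factor. The next lemma says that tube complexes are not joins, even in this weak sense.

\begin{lemma}\label{lem:prime}
Let $\Theta$ be a tree with at least two vertices. Color its tubes red and blue, so that all tubings have the same number of red tubes. Then all tubes have the same color. If $i$ is a leaf of $\Gamma$, the same statement holds for the link $\Lk(\{i\})$ in $\cN(\Gamma)$.
\end{lemma}

\begin{proof}
Two tubes exchanged by a flip have the same color. Let $U$ be a tube, and let $j\notin U$ be adjacent to $k\in U$. There is a tubing in which $U$ has top $k$ and $U\cup\{j\}$ has top $j$. Since $\Theta$ is a tree, the flip of $U$ in this tubing is $\{j\}$. So every tube has the color of a singleton, and adjacent singletons have the same color. For the last claim, $U\mapsto U\setminus\{i\}$ is an isomorphism from $\Lk(\{i\})$ to $\cN(\Gamma\setminus\{i\})$.
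\end{proof}

\subsection{The invariance lemmas}\label{sec:inv}

Throughout this subsection $\phi:A\to A$ is an injective homomorphism. We say explicitly where it is assumed to be surjective.

\subsubsection{Invariance of regular tori}

\begin{definition}
A tube $T$ is \emph{degenerate} if $\rho\phi(z_T)$ is not semisimple. A tubing is \emph{regular} if it has no degenerate tube.
\end{definition}

By Proposition \ref{prop:tori}, $\cT$ is regular if and only if the torus $\phi(\T(\cT))$ is regular.

\begin{lemma}\label{lem:degenerate}
A tubing $\cT$ that is not regular contains exactly one degenerate tube $T$. A power of $\phi(z_T)$ is cuspidal, and $\rho\phi(z_U)$ has at least two slopes for every other $U\in\cT$.
\end{lemma}

\begin{proof}
Choose $k$ as in Lemma \ref{lem:free} for all flips of $\cT$, and write $x_U=\phi(z_U^k)$. The torus generated by the $x_U$, $U\in\cT$, is not regular. Let $H$ be its product with $\Z$. By Proposition \ref{prop:tori} and \eqref{eq:exact} we have $\cC(H)=H_N(H)=\Z/2$. So exactly one class $\xi$ contributes to \eqref{eq:sum}. It is represented by an element $(y,l)$, where $y=\prod x_U^{d_U}$ is cuspidal.

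Take $T$ with $d_T\neq0$, and let $T'$ be its flip. Put
$$x=x_T,\qquad x'=x_{T'},\qquad H_0=\langle x_U:U\in\cT\setminus\{T\}\rangle\times\Z .$$
By Lemma \ref{lem:free}, $J=H_0\times\langle x,x'\rangle$ is a subgroup of $G$, and $\langle x,x'\rangle$ is free of rank two. For $u=x,x',xx'$ let $H(u)=H_0\times\langle u\rangle$, so that $H(x)=H$. The fundamental classes satisfy
\begin{equation}\label{eq:pants}
[H(xx')]=[H(x)]+[H(x')]\quad\text{in }H_N(J).
\end{equation}

Suppose that neither $H(x')$ nor $H(xx')$ acts freely on $E$. Then each class in \eqref{eq:pants} comes from the corresponding group $\cC(H(u))$. By \eqref{eq:exact}, the relation holds in $\cC(J)$. We compare the components at $[\xi]$ in \eqref{eq:sum}. The members of $\xi$ project to nontrivial subgroups of $\langle x\rangle$ in the free factor. Hence $J_\xi=H$, and the component of $[H(x)]$ is nonzero. No nontrivial power of $x$ is conjugate in $\langle x,x'\rangle$ to a power of $x'$ or of $xx'$. So the components of the other two classes are zero, a contradiction.

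Thus the $x_U$ with $U\neq T$ lie in a regular torus. Their matrices are semisimple with at least two slopes, and so are the matrices $\rho\phi(z_U)$. Therefore $T$ is the only degenerate tube of $\cT$. This holds for every $T$ with $d_T\neq0$, so $y$ is a power of $\phi(z_T)$.
\end{proof}

\begin{lemma}[The tree of a tubing]\label{lem:tree}
Let $\cT$ be a regular tubing. The $N$ eigenlines of $\rho\phi(\T(\cT))$ are the vertices of a tree whose edges are indexed by the tubes of $\cT$, and the following holds for each $T\in\cT$:
\begin{enumerate}
\item The common eigenspaces of the $\rho\phi(z_U)$, $U\in\cT\setminus\{T\}$, are $N-2$ lines and one plane. The plane is spanned by the two ends of the edge $T$.
\item If $T'$ is the flip of $T$, then $\rho\phi(z_T)$ and $\rho\phi(z_{T'})$ preserve this plane and do not commute on it.
\item $\rho\phi(z_T)$ has exactly two eigenvalues, with different valuations. Its eigenspaces are spanned by the two components of the complement of the edge $T$.
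\end{enumerate}
\end{lemma}

\begin{proof}
Take $\B$ and $k$ as in Lemma \ref{lem:free}, and let $u=[z_T^k,z_{T'}^k]$. Suppose that $\rho\phi(z_T)$ and $\rho\phi(z_{T'})$ commute. Then $\rho\phi(u)=1$, so the torus $\phi(\B\times\langle u\rangle)$ has semisimple image and is regular. But $\rho$ is injective on a regular torus. Hence the two matrices do not commute.

Since $z_{T'}$ centralizes $\B$, it follows that two diagonal characters of $\T(\cT)$ agree on $\B$. Their valuations embed $\B\times\Z$ in $\Z^N$ as a subgroup of rank $N-1$, so there is only one such pair. We join the corresponding eigenlines by an edge labelled $T$. This gives (1) and (2).

The valuation of the eigenvalue of $z_T$ changes across this edge, because the characters have distinct valuations on $\T(\cT)$. The eigenvalue itself is unchanged across every other edge. So the $N-1$ edges contain no cycle. They form a tree, and (3) follows.
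\end{proof}

\begin{lemma}\label{lem:quadratic}
If the class of $i$ has at least two vertices, then $\rho\phi(\sigma_i)$ is diagonalizable over $K$ with exactly two eigenvalues, of different valuations.
\end{lemma}

\begin{proof}
We first show that $\{i\}$ is not degenerate. Otherwise $\rho\phi(\sigma_i)$ has a single slope $b$ by Lemma \ref{lem:degenerate}. Choose $j$ with $m_{ij}=3$. The conjugate matrix $\rho\phi(\sigma_j)$ has the same single slope. Both preserve each generalized eigenspace of the image of $z_{\{i,j\}}=(\sigma_i\sigma_j)^3$. Taking determinants on these spaces, we see that $\rho\phi(z_{\{i,j\}})$ has the single slope $6b$. This contradicts Lemma \ref{lem:degenerate} for a tubing containing $\{i\}$ and $\{i,j\}$.

By Lemma \ref{lem:tree}, it suffices to find a regular tubing containing a singleton from the class of $i$. We may assume that $i$ is a leaf. Suppose that no tubing containing $\{i\}$ is regular. Then every maximal simplex of $\Lk(\{i\})$ has exactly one degenerate vertex. By Lemma \ref{lem:prime} all its vertices are degenerate, so the link has dimension $0$ and $\Gamma=\tilde G_2$. Call the other vertices $j$ and $t$, with $m_{ij}=3$ and $m_{jt}=6$. The tube $\{t\}$ is degenerate, so the compatible tube $\{j,t\}$ is not. Hence the tubing $\{\{j\},\{j,t\}\}$ is regular.
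\end{proof}

\begin{lemma}[Regularity invariance]\label{lem:regular}
If $\phi$ is an automorphism, then each $g_i=\pi\phi(\sigma_i)$ has finite order, and $g_i^2=1$ when the class of $i$ has at least two vertices. Moreover, no tube is degenerate.
\end{lemma}

\begin{proof}
The $g_i$ generate $W$. Suppose first that the class of $i$ has at least two vertices. By Lemma \ref{lem:quadratic} the matrices $1,\rho\phi(\sigma_i),\rho\phi(\sigma_i)^2$ are linearly dependent, and this persists at $q=1$. Since $g_i$ fixes $\partial$, either $g_i^2=1$ or $g_i$ is a translation. In the second case all $g_j$ in the class are translations. They commute, so the braid relations make them equal. A leaf of $\Gamma$ in this class is adjacent to no vertex outside the class. So this translation is central in $W$, hence trivial. Thus $g_i^2=1$ in both cases.

Now let $\{t\}$ be a class with one vertex. Suppose that $g_t$ has infinite order, and put $\tau=\tau(g_t)$. The linear part of any element commuting with $g_t$ fixes $\tau$. There are two cases.

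(a) $\Gamma=\tilde G_2$, with vertices $i,j,t$ as in the previous proof. Both $\bar g_i$ and $\bar g_t$ lie in the stabilizer of $\tau$ in $W_0$, which has order at most $2$. If $\bar g_i=1$, then $\bar g_j=1$ and $|W_0|\leq2$. Otherwise $W_0=\langle\bar g_i,\bar g_j\rangle$ has order at most $6$. But $|W_0|=12$.

(b) $\Gamma=\tilde B_n$. Let $j$ be the neighbor of $t$. The $\bar g_i$ with $i\neq t$ define a representation of $W(D_n)$ on $\R^n$. View $W(D_n)$ as a group of permutations of $\{\pm1,\dots,\pm n\}$, in which $s_j$ exchanges $n-1$ and $n$. The stabilizer of $n$ is the subgroup $W(D_{n-1})$ generated by the $s_i$ with $i\neq j,t$. It fixes $\tau$. So there is an equivariant family of vectors $\tau_{\pm1},\dots,\tau_{\pm n}$ with $\tau_n=\tau$.

The odd part of the permutation module is irreducible of dimension $n$, and the even part contains no copy of it. So one of the two parts maps to zero in $\R^n$, and $\tau_{-k}=\pm\tau_k$ for all $k$. The element $g_t$ commutes with its conjugate $g_jg_tg_j$, so $\bar g_t$ fixes $\tau_{n-1}$. It also fixes $\tau_n$ and commutes with $W(D_{n-1})$, so it fixes every $\tau_k$. The span of the $\tau_k$ is therefore invariant under $W_0$, and must be $\R^n$. Hence $\bar g_t=1$, and $W_0=W(B_n)$ is a quotient of the smaller group $W(D_n)$. This is absurd.

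So all $g_i$ have finite order. Suppose that $T$ is degenerate. By Lemma \ref{lem:degenerate}, $w=\pi\phi(z_T)$ has infinite order. The map $u\mapsto\tau(w)\cdot u(0)$ is a homomorphism from the centralizer of $w$ to $\R$, and it does not vanish on $w$. But $w$ is a product of the $g_i$ with $i\in T$, which have finite order and commute with $w$. This is a contradiction.
\end{proof}

\subsubsection{Invariance of reflections}

\begin{lemma}[Reflection invariance]\label{lem:refl}
Suppose that no tube is degenerate. Then
$$\rho\phi(\sigma_i)=\eta_iq^{b_i}(1-X_i),\qquad \operatorname{rank}X_i=1,\qquad \tr X_i=1+q_i,\qquad q_i=\varepsilon_iq^{k_i}.$$
The signs $\eta_i,\varepsilon_i$ and the integers $b_i$ and $k_i\neq0$ depend only on the class of $i$. If $m_{ij}=2$, then $X_iX_j=0$. If $i$ and $j$ are adjacent, then $p_{ij}=\tr(X_iX_j)$ satisfies
$$p_{ij}=\begin{cases}q_i&\text{if }m_{ij}=3,\\ q_i+q_j&\text{if }m_{ij}=4,\\ q_i+q_j+s,\text{ where }s^2=q_iq_j,&\text{if }m_{ij}=6.\end{cases}$$
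\end{lemma}

\begin{proof}
For the first claim we may assume that $i$ is a leaf. By Lemma \ref{lem:tree}, $\rho\phi(\sigma_i)$ has two eigenspaces $V^+$ and $V^-$. For each vertex $U$ of $\Lk(\{i\})$, the matrix $\rho\phi(z_U)$ is scalar on exactly one of them. Color $U$ red if it is not scalar on $V^+$. In a tubing containing $\{i\}$, the red tubes are the edges of the subtree spanning $V^+$, so there are $\dim V^+-1$ of them. By Lemma \ref{lem:prime} only one color occurs. Hence one of $V^\pm$ is a line.

The two eigenvalues have different multiplicities, so they lie in $\R(q)$. They and their inverses are integral over $\R[q^{\pm1}]$, so they are monomials. At $q=1$ they are eigenvalues of an element of $W$, so their coefficients are $\pm1$. This gives the formula for $\rho\phi(\sigma_i)$.

If $m_{ij}=2$, take a tubing containing $\{i\}$ and $\{j\}$. These two edges cut off different leaves of its tree. So $X_i$ and $X_j$ are multiples of different coordinate projections, and $X_iX_j=0$.

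If $i$ and $j$ are adjacent, take a tubing containing $\{i\}$ and $\{i,j\}$. The flip of $\{i\}$ is $\{j\}$. Let $x_i,x_j$ be the restrictions of $1-X_i,1-X_j$ to the plane of Lemma \ref{lem:tree}. They do not commute, so the plane contains the images of $X_i$ and $X_j$. The product $x=x_ix_j$ is not scalar. It has determinant $q_iq_j$ and trace $p_{ij}-q_i-q_j$.

The twist $z_{\{i,j\}}$ acts on the plane by a scalar. If $m_{ij}=4$, then $x^2$ is scalar and $\tr x=0$. If $m_{ij}=6$, then $x^3$ is scalar and $(\tr x)^2=\det x$. If $m_{ij}=3$, then $x_ix_jx_i$ has scalar square and conjugates $x_i$ to $x_j$, so its trace is zero. Since $x_i^2=(1-q_i)x_i+q_i$, this trace equals $(1-q_i)(\tr x+q_i)$. Hence $\tr x=-q_i$.
\end{proof}

\subsubsection{Invariance of the Burau representation}

The formula $\psi(\sigma_i)=1-X_i$ defines a representation of $A$ over $\Z[a_{ij}][q^{\pm1}]$. We identify it by comparing its reducible specializations with those of $\rho$.

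Consider any endomorphisms $X_i$, $i\in S$, of an $N$-dimensional space over a field. Assume that they have rank at most one and that $X_iX_j=0$ when $m_{ij}=2$. Write $X_i=v_i\otimes f_i$, with $v_i=0$ and $f_i=0$ if $X_i=0$. Since $\Gamma$ is a tree, $d=\det(f_i(v_j))$ is a fixed integer polynomial in the $\tr X_i$ and the $p_{ij}=\tr(X_iX_j)$. Put $\Delta=d\prod p_{ij}$, where the product is over the edges of $\Gamma$.

\begin{lemma}\label{lem:irred}
The family $(X_i)$ is irreducible if and only if $\Delta\neq0$. In that case it is determined up to conjugacy by the $\tr X_i$ and the $p_{ij}$.
\end{lemma}

\begin{proof}
If $d=0$, then the $v_i$ do not span or the $f_i$ have a common kernel, and the family is reducible. Assume $d\neq0$. Then every nonzero invariant subspace contains some $v_i$, and it contains them all if no $p_{ij}$ vanishes. If $p_{ij}=0$ for an edge, say $f_i(v_j)=0$, then the $v_k$ on the side of $j$ span a proper invariant subspace. Finally, when $\Delta\neq0$ we can rescale the basis $(v_i)$ along the tree so that $f_i(v_j)=1$ for every edge with $i<j$. All the matrices are then determined.
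\end{proof}

For the Burau representation itself we have $\tr X_i=1+q$ and $p_{ij}=a_{ij}^2q$. We denote its polynomial $\Delta$ by $\Delta_\rho(q)$. It is nonzero, and it vanishes at $q=1$.

\begin{proposition}\label{prop:burau}
Let $\phi$ be an automorphism. After replacing $\phi$ by $\phi\iota$ if necessary, there is $M\in\mathrm{GL}_N(K)$ such that
\begin{equation}\label{eq:conj}
\rho\phi(\sigma_i)=\eta_iq^{b_i}M\rho(\sigma_i)M^{-1}\qquad(i\in S).
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{lem:regular} and \ref{lem:refl} apply. Suppose that $\varepsilon_i=-1$. Then $g_i$ has finite order and a single eigenvalue, so $g_i=1$ and $X_i$ vanishes at $q=1$. If $m_{ij}=3$ for some $j$, this contradicts $p_{ij}=q_i$. Otherwise the remaining $g_j$ satisfy the relations of a finite Coxeter group and generate $W$, which is also impossible. So all $\varepsilon_i$ equal $1$.

Suppose that there are two classes. Let $x$ and $y$ be the values of $q_i$ on the larger and the smaller class. With parameter $x$, the determinant $d$ is $1+x+\dots+x^k$ for a subgraph $A_k$, and $(1+x)(1+x^{k-1})$ for a subgraph $D_k$. Expanding along the edge between the classes gives
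$$d=\begin{cases}(1-x^2)(1-x^{n-2}y)&\text{for }\tilde B_n,\\ (1-xy)(1-x^2y)&\text{for }\tilde F_4,\\ (1-s)(1-xs)&\text{for }\tilde G_2.\end{cases}$$
Here $x$, $y$ and $\pm s$ are powers of $q$. As $\phi$ is surjective, $\psi$ is irreducible over $K$, so $d\neq0$. Let $p=3$ for $\tilde G_2$ and $p=2$ otherwise. The formulas show that $d$ is also nonzero modulo $p$.

Modulo $\sqrt p$, the coefficient $a_{ij}$ of the edge between the classes vanishes. So $\rho$ becomes reducible over $\mathbb F_p(q)$, and so does $\psi$. By Lemma \ref{lem:irred}, $x+y$ vanishes modulo $2$ in the first two cases, and $x+y+s$ vanishes modulo $3$ in the third. This forces $x=y$, and also $s=x$ in the third case.

In all types we now have $q_i=q^k$ and $p_{ij}=a_{ij}^2q^k$, for a single $k\neq0$. So the polynomial $\Delta$ of $\psi$ is $\Delta_\rho(q^k)$. At every $q\in\mathbb C^*$ the representations $\rho$ and $\psi$ have the same invariant subspaces. The zero set of $\Delta_\rho$ in $\mathbb C^*$ is therefore equal to its preimage under $q\mapsto q^k$. It is finite and nonempty, so $k=\pm1$. Replacing $\phi$ by $\phi\iota$ changes the sign of $k$. When $k=1$, Lemma \ref{lem:irred} gives $M$.
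\end{proof}

\subsection{Construction of the conjugating element}\label{sec:conj}

The Burau representation need not be faithful, so \eqref{eq:conj} does not directly determine $\phi$. We use the flats in $E$ to pass from matrices to group elements.

\begin{proposition}\label{prop:final}
An injective endomorphism $\phi$ satisfying \eqref{eq:conj} is the composition of a graph automorphism and an inner automorphism.
\end{proposition}

\begin{proof}
The matrices $\rho(z_T)$ are semisimple, so by \eqref{eq:conj} no tube is degenerate. We proceed in four steps.

\medskip\noindent\textbf{Step 1.} Find a vertex common to all the flats.

Let $\cT$ be a tubing, and write $E_\cT=E(\phi(\T(\cT)))$. The common eigenlines of $\rho\phi(\T(\cT))$ are the images under $M$ of those of $\rho(\T(\cT))$. By \eqref{eq:split}, the projections onto the latter preserve $L_0$. So $ML_0$ lies in the apartment $\Lambda(E_\cT)$, and there is a unique vertex $g_\cT\in E_\cT$ with $\Lambda(g_\cT)=ML_0$.

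By Lemmas \ref{lem:glue} and \ref{lem:tree}, $g_\cT$ does not change under a flip. It is therefore a single element $g\in A$. We replace $\phi$ by $g^{-1}\phi(\cdot)g$ and $M$ by $\rho(g)^{-1}M$. Now $ML_0=L_0$, and $1\in E_\cT$ for all $\cT$.

Take $\cT$ containing $\{i\}$. The vertices $\delta^{b_i}$ and $\phi(\sigma_i)$ lie in $E_\cT$. Their images $q^{b_i}L_0$ and $q^{b_i}M\rho(\sigma_i)L_0$ are adjacent, and the second has colength one in the first. Hence
$$\phi(\sigma_i)=\delta^{b_i}\hat s_{\beta_i}$$
for some atom $\hat s_{\beta_i}$.

\medskip\noindent\textbf{Step 2.} Remove the scalars.

At $q=1$ we have $X_j\partial=(1-\eta_j)\partial$ for all $j$. If $\eta_i=-1$, then the image of $X_i$ is $\R\partial$. For a neighbor $j$, the inequality $\tr(X_jX_i)\neq0$ then gives $\eta_j=-1$. So all signs would be $-1$, which contradicts $X_jX_k=0$ for $m_{jk}=2$. Hence all $\eta_i$ equal $1$, and $\pi\phi(\sigma_i)$ is a reflection of $W$.

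Write $b=b_i$ and $\beta=\beta_i$, and suppose that $b\neq0$. Then $c^b=\pi\phi(\sigma_i)s_\beta$ is a product of two reflections and has infinite order. So it is a translation $1+\partial\otimes f$, with $f\neq0$. We get
$$-X_i=c^bR_\beta-1=\partial\otimes f-c^b\beta\otimes\langle\beta,\cdot\rangle .$$
This matrix has rank one, and $\partial$ and $c^b\beta$ are independent. So $\chi(\beta,\cdot)+q\chi(\cdot,\beta)$ is a multiple of the constant form $f$. Hence $\chi(\beta,\cdot)$ and $\chi(\cdot,\beta)$ are proportional, and evaluating at $\beta$ shows that they are equal.

Extend $\beta$ to an exceptional sequence $\beta,\gamma_2,\dots,\gamma_N$, using a factorization of $c$. Then $(\beta,\gamma_j)=2\chi(\gamma_j,\beta)=0$ for all $j$. The reflections in these $N$ roots generate $W$, so $s_\beta$ is central, a contradiction. Hence $b_i=0$ and $\phi(\sigma_i)=\hat s_{\beta_i}$.

\medskip\noindent\textbf{Step 3.} Descend to an automorphism of $W$ that fixes $c$.

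We now have $R_{\beta_i}=MR_{\alpha_i}M^{-1}$. So $M\alpha_i=u_i\beta_i$ for some $u_i\in K$, and $u_i$ is a unit of $\cO$ because $ML_0=L_0$. It follows that
$$\langle\beta_j,\beta_i\rangle=u_ju_i^{-1}\langle\alpha_j,\alpha_i\rangle .$$
For $i<j$ the right side is divisible by $q$, so $\chi(\beta_j,\beta_i)=0$. By Lemma \ref{lem:burau} we have $s_{\beta_1}\cdots s_{\beta_N}=c$, and these reflections generate $W$.

The $s_{\beta_i}$ satisfy the braid relations. So $s_i\mapsto s_{\beta_i}$ defines a surjective endomorphism $\omega$ of $W$ with $\omega(c)=c$. Finitely generated linear groups are Hopfian, so $\omega$ is an automorphism. By Bieberbach's theorem it is induced by an affine map of $\R^n$. This map permutes the mirrors, and hence the alcoves. So $\omega$ is a graph automorphism $\gamma$ followed by an inner automorphism.

\medskip\noindent\textbf{Step 4.} Lift to $A$.

If $\gamma$ preserves $S_+$, let $\gamma'$ be the automorphism of $A$ induced by $\gamma$. If $\gamma$ exchanges $S_+$ and $S_-$, let $\gamma'$ be this automorphism followed by conjugation by $\prod_{i\in S_+}\sigma_i$. In both cases $\gamma'(\delta)=\delta$. Also $\gamma'(\sigma_i)$ equals $\sigma_{\gamma(i)}$ or $\delta\sigma_{\gamma(i)}\delta^{-1}$, so it is an atom.

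On $W$, the automorphisms $\omega$ and $\gamma'$ differ by an inner automorphism that fixes $c$. This is conjugation by some $c^k$. Then $\phi(\sigma_i)$ and $\delta^k\gamma'(\sigma_i)\delta^{-k}$ are atoms with the same image in $W$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Propositions \ref{prop:burau} and \ref{prop:final}, $\Aut(A)$ is generated by the inner automorphisms and $\Aut(\Gamma)\times\langle\iota\rangle$. No automorphism $\gamma\iota$ with $\gamma\in\Aut(\Gamma)$ is inner, since it reverses the sign of $\deg$. If $\gamma\in\Aut(\Gamma)$ is inner, then it is induced on $W$ by an element that permutes the walls of the fundamental alcove. That element preserves the alcove, so it is trivial and $\gamma=1$. Finally, the group of inner automorphisms is $A$, because the center of $A$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

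Let $\Gamma$ be $\tilde D_n$ with $n\geq5$, or $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, and let $\phi$ be an injective endomorphism of $A$. Surjectivity was used only in Lemma \ref{lem:regular} and Proposition \ref{prop:burau}. We replace these two arguments.

\begin{lemma}\label{lem:hecke}
No tube is degenerate.
\end{lemma}

\begin{proof}
There is a single class. By Lemma \ref{lem:quadratic}, after division by a common scalar the matrices $\rho\phi(\sigma_i)$ satisfy $(X-1)(X+u)=0$, where $u\in K$ has nonzero valuation. In particular $u$ is transcendental over $\mathbb Q$. So for each tube $T$ they define a representation of the generic Iwahori--Hecke algebra of $W_T$ over $\mathbb Q(u)$. This algebra is semisimple \cite{GP}, so its central element $z_T$ acts by a semisimple matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{lem:hecke} and \ref{lem:refl}, we have $q_i=p_{ij}=\varepsilon q^k$ for all vertices and edges, with $k\neq0$. Let $\rho_z$ and $\psi_z$ denote the specializations at a point $q=z$ of the unit circle. By Lemma \ref{lem:irred}, for all but finitely many $z$ the representation $\psi_z$ is irreducible and conjugate to $\rho_{\varepsilon z^k}$.

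For $z=e^{\sqrt{-1}\,\theta}$ with $|\theta|<\pi$, let $\kappa(z)$ be the number of negative eigenvalues of the form \eqref{eq:herm}. The spectrum of $(a_{ij})$ is symmetric, so $\kappa(z)\leq N/2$. The graph $\Gamma$ contains a path with four vertices. By interlacing, the second largest eigenvalue of $(a_{ij})$ is positive. Write it as $2\cos(\theta_0/2)$, with $0<\theta_0<\pi$. Up to finitely many points, the set where $\kappa=1$ is the arc $I=\{|\theta|<\theta_0\}$.

The representation $\psi_z$ preserves $h_\theta$, since it differs from $\rho_z\phi$ by scalars of modulus one. An irreducible representation preserves at most one Hermitian form up to a real factor. Hence $\kappa(z)=\kappa(\varepsilon z^k)$ for all but finitely many $z$. So, up to a finite set, $I$ is its own preimage under $z\mapsto\varepsilon z^k$. This preimage consists of $|k|$ arcs with disjoint closures, so $k=\pm1$. Comparing the midpoints of the arcs gives $\varepsilon=1$.

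After replacing $\phi$ by $\phi\iota$ if necessary, we have $k=1$, and Lemma \ref{lem:irred} gives \eqref{eq:conj}. By Proposition \ref{prop:final}, $\phi$ is an automorphism.
\end{proof}

\end{document}
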